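\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ax}{\mathcal{A}}
\newcommand{\Sx}{\mathcal{S}}
\newcommand{\Ux}{\mathcal{U}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Zx}{\mathcal{Z}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\se}{\mathrm{se}}
\newcommand{\nw}{\mathrm{nw}}
\newcommand{\nE}{\mathrm{ne}}
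\newcommand{\mat}[4]{\begin{pmatrix}#1 & #2 \\ #3 & #4\end{pmatrix}}

\begin{document}

\title[Large character varieties from symmetric diagrams]{Large components of character varieties from symmetric knot diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $\SL_2(\C)$ character variety of a strongly positive amphichiral knot has a component of dimension at least two, provided that the Alexander polynomial is nontrivial. This settles the conjecture of Choi, Porti and Yoon on the Turk's head knots $\Th(p,q)$ with $p$ and $q$ odd. It also shows that all of these amphichiral knots have closed essential surfaces in their complements. The proof uses equations read from a knot diagram, with matrix labels that are transposed by the symmetry. For the odd Turk's head knots we also obtain components of dimension at least $2(n-1)$ in the $\SL_n(\C)$ character variety for every $n$, and two-parameter families of irreducible $\SU(2)$ characters.
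\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$, and let $X(K)$ be the $\SL_2(\C)$ character variety of its group. The knot is called \emph{$\Xx$-large} if $X(K)$ has a component of dimension greater than one. It is \emph{strongly positive amphichiral} if it can be placed in $\R^3-\{0\}$ so as to be invariant under $v\mapsto -v$. We prove that every strongly positive amphichiral knot with Alexander polynomial $\Delta_K\neq 1$ is $\Xx$-large. More precisely, every root of $\Delta_K$ gives an abelian character that lies on a component of dimension at least two. The Turk's head knot $\Th(p,q)$ is the closure of the braid $(\sigma_1\sigma_2^{-1}\sigma_3\sigma_4^{-1}\cdots)^q$ on $p$ strands, where $p$ and $q$ are coprime. Our theorem applies to it whenever $p,q\geq 3$ are odd. Choi, Porti and Yoon conjectured that these knots are $\Xx$-large \cite[\S 3.2]{CPY}, and so we prove their conjecture.

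The canonical component of a hyperbolic knot is a curve \cite{Thurston}, and so is every component of $X(K)$ when the complement has no closed essential surface \cite{CCGLS}. Components of higher dimension were found by Cooper and Long \cite{CL}, by Paoluzzi and Porti \cite{PP}, and by Chen \cite{Chen}. They are uncommon in the tables. Only three prime knots with at most ten crossings are $\Xx$-large \cite{CPY}; see \cite{CKKY} for related computations up to twelve crossings. One of the three is $10_{123}=\Th(3,5)$, which is not explained by the earlier constructions.

The closest work to ours is \cite{CPY}, which traces the large component of $10_{123}$ to an orientation-reversing involution. It proves a non-orientable version of Thurston's lower bound for dimension, and deduces a conditional result. Namely, a strongly positive amphichiral knot is $\Xx$-large if a certain non-orientable quotient manifold has a representation that is irreducible on its two boundary Klein bottles and on its orientable double cover. The authors ask whether the closures of symmetric braids are always $\Xx$-large. What has been missing is a way to produce a suitable representation.

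A natural place to look is near an abelian representation given by a root of $\Delta_K$, following Burde \cite{Burde} and de Rham \cite{deRham}. The classical deformation theorems assume that the root is simple \cite{FK,HPS}, or that the signature function jumps there \cite{Herald}. Neither assumption ever holds for our knots. Their Alexander polynomials are squares \cite{HK}, and their signature functions vanish.

Our use of a diagram parallels the work of Petersen and Tsvietkova \cite{PT}, which extends that of Thistlethwaite and Tsvietkova \cite{TT}. They assign matrices to arcs visible in a diagram, and obtain equations for representations from the diagram alone. For the knots $\Th(3,q)$ they require the labels to repeat under the rotation of the diagram. The matrix equations of the two invariant regions then reduce to conditions on traces, and the whole family is handled at once. Our set-up differs in two ways. First, we use a symmetry that reverses the orientation of space, and require it to \emph{transpose} the labels. Second, we label arcs that pierce the regions, as in Dehn's presentation, because the crossing matrices of \cite{PT} are not defined at abelian representations.

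The resulting equations have two properties. Along the abelian solutions they form a complete intersection, and this forces irreducible solutions to branch off at every root of $\Delta_K$, whatever its multiplicity. At an irreducible solution one equation is redundant, and this gives the extra dimension. For $\SL_2(\C)$ the second property is a diagrammatic form of the dimension bound of \cite{CPY}; we prove it for $\SL_n(\C)$. Our method does not decide the case $\Delta_K=1$.

\subsection{Notation}
We write $G$ for the group of $K$, and $\mu,\lambda$ for a meridian and a commuting preferred longitude. The transpose of a matrix $g$ is $g^T$, and $g^{-T}=(g^T)^{-1}$. The letter $\tau$ denotes the map $v\mapsto -v$ of $\R^3$, and also the half-turn that it induces on the projection plane. The symbol $\doteq$ means equality up to a factor $\pm t^j$. Dimensions are complex unless we say otherwise.

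\subsection{Outline}
Section \ref{Background} collects the facts that we use. In Section \ref{Setup} we define symmetric labelings of a diagram and linearize their equations. Section \ref{Counting} finds the redundant equations. In Section \ref{Existence} we produce irreducible solutions and prove the main result, Theorem \ref{ThmMain}. Section \ref{HigherRank} extends it to $\SL_n(\C)$. Section \ref{DoubleRoots} describes the solutions completely near a double root of $\Delta_K$, and gives families of $\SU(2)$ characters. In Section \ref{TurksHead} we apply all of this to Turk's head knots and prove the conjecture (Theorem \ref{ThmTurk}).

\section{Background: Characters, Symmetric Knots and Complete Intersections}\label{Background}

\subsection{Character varieties}
Let $X_n(K)$ be the variety of characters of representations $G\to\SL_n(\C)$, so that $X(K)=X_2(K)$. Irreducible representations form a Zariski open subset of all representations, and two of them have the same character exactly when they are conjugate \cite{LM}. If the complement of $K$ contains no closed essential surface, then every component of $X(K)$ has dimension one \cite[\S 2.4]{CCGLS}.

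\subsection{Suitable knot diagrams}\label{suitable}
Let $K\subset \R^3-\{0\}$ be a nontrivial knot with $\tau(K)=K$. A fixed-point-free involution of a circle preserves orientation, so $\tau$ preserves the orientation of $K$. After a small isotopy of $K/\tau$ in $(\R^3-\{0\})/\tau$, the knot misses the vertical axis and its vertical projection is generic. We obtain an oriented diagram $D$ that misses the origin. The half-turn carries $D$ to itself, preserving its orientation and switching every crossing.

The crossings come in pairs, say $c_1,\tau c_1,\dots,c_k,\tau c_k$. The diagram divides the projection sphere into $2k+2$ open disks, its regions. An involution of an open disk has a fixed point, so an invariant region contains $0$ or $\infty$. The number of invariant regions is even. Hence there are exactly two of them, $R_0\ni 0$ and $R_\infty\ni\infty$, and the other regions form $k$ pairs $\{R,\tau R\}$.

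The following source of examples is taken from \cite{CPY}.

\begin{lemma}\label{LemmaBraid}
Let $b$ be a braid, and let $b^*$ be its image under a reflection of the disk that preserves the set of punctures. If the closure of $bb^*$ is a knot, then it is strongly positive amphichiral.
\end{lemma}

\begin{proof}
View $S^3$ as the unit sphere in $\C^2$, with braid axis $\{z_2=0\}$. Place $b$ over $0\leq\arg z_2\leq\pi$ and $b^*$ over $\pi\leq\arg z_2\leq 2\pi$. The closure is then invariant under $(z_1,z_2)\mapsto(-\bar z_1,-z_2)$. This map has two fixed points, both on the axis. Stereographic projection from one of them turns it into $\tau$.
\end{proof}

\subsection{Alexander matrices}\label{AlexMatrices}
Suppose that $G$ has a presentation with one more generator than relations, and that the abelianization sends each generator $x$ to $t^{w(x)}$. The Alexander matrix is the abelianized matrix of Fox derivatives of the relators. Its minor obtained by deleting the column of $x$ is
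\begin{equation}\label{EqMinor}
\doteq \Delta_K(t)\,\frac{t^{w(x)}-1}{t-1};
\end{equation}
see \cite{Fox}. Recall also that $\Delta_K(1)=\pm1$ and that $\Delta_K(-1)$ is odd, so neither $1$ nor $-1$ is a root.

\subsection{Complete intersections}
The next lemma is a consequence of the unmixedness theorem. It plays the role that the analytic bifurcation theorems of \cite{Ize} play in other settings.

\begin{lemma}\label{LemmaCI}
Let $F:U\to V$ be a morphism of smooth irreducible complex varieties, let $v\in V$, and let $S=F^{-1}(v)$. Let $A\subset S$ be a smooth irreducible closed subvariety whose codimension in $U$ is $\dim V$. Suppose that $dF$ is surjective at some point of $A$, but is not surjective at $y\in A$. Then $y$ lies on an irreducible component of $S$ that is not contained in $A$.
\end{lemma}

\begin{proof}
Give $S$ its structure as a scheme, locally defined by $\dim V$ equations. It is smooth of codimension $\dim V$ wherever $dF$ is surjective. So $A$ is a component of $S$, and $S$ is reduced at the generic point of $A$.

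Suppose that $A$ is the only component through $y$. Then the local ring $\mathcal{O}_{S,y}$ is a complete intersection. It is therefore Cohen--Macaulay and has no embedded primes \cite[Chapter 18]{Eisenbud}. It has a single minimal prime, at which its localization is a field, so it is reduced. Thus $\mathcal{O}_{S,y}=\mathcal{O}_{A,y}$. Then $\ker dF_y=T_yA$ has codimension $\dim V$, and $dF_y$ is surjective. This is a contradiction.
\end{proof}

\section{Diagrammatic Set-up: Region and Edge Matrices}\label{Setup}

From now on, $K$ and $D$ are as in Subsection \ref{suitable}.

\subsection{Arcs through regions}
Take the origin as the base point. For a region $R$, let $x_R\in G$ be the following loop. It goes up the vertical axis, passes above the knot to $R$, goes down through $R$, and returns below the knot and up the axis. Then $x_{R_0}=1$, and the automorphism of $G$ induced by $\tau$ is
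\begin{equation}\label{EqTau}
\tau_*(x_R)=x_{\tau R}^{-1}.
\end{equation}

At a crossing, turn the picture so that the overpass points north. Call the four adjacent regions $\sw,\se,\nw,\nE$, according to their positions. In Dehn's presentation, $G$ is generated by the $x_R$ with $R\neq R_0$, subject to one relation
\[
x_{\sw}x_{\se}^{-1}=x_{\nw}x_{\nE}^{-1}
\]
for each crossing.

An \emph{edge} is a part of $D$ between two consecutive crossings. Let $\ell(e)$ and $r(e)$ be the regions to the left and to the right of an edge $e$. The elements $x_{\ell(e)}x_{r(e)}^{-1}$ are conjugate meridians, and they generate $G$. The abelianization $w:G\to\Z$ that takes them to $1$ sends $x_R$ to an integer $w(R)$. This is the winding number of $D$ about $R$, minus its winding number about $R_0$. Hence $w(\tau R)=w(R)$, and $w\circ\tau_*=-w$.

Fix a region $R_1$ that shares an edge with $R_0$. Reversing the orientation of $K$ if necessary, we may take $\mu=x_{R_1}$, with $w(R_1)=1$.

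\subsection{Symmetric labelings}

\begin{definition}\label{DefLabeling}
A \emph{symmetric labeling} of $D$ assigns a \emph{region matrix} $g_R\in\SL_n(\C)$ to every region, so that
\[
g_{R_0}=I\qquad\text{and}\qquad g_{\tau R}=g_R^T\ \text{ for all }R.
\]
The \emph{edge matrix} of an edge $e$ is $M_e=g_{\ell(e)}g_{r(e)}^{-1}$. For a crossing $c$ we put
\[
E_c=g_{\nw}\,g_{\nE}^{-1}\,g_{\se}\,g_{\sw}^{-1},
\]
and we call $E_c=I$ the \emph{crossing equation} of $c$.
\end{definition}

A symmetric labeling consists of one arbitrary matrix for each of the $k$ pairs of regions, together with a symmetric matrix $g_{R_\infty}$. These labelings therefore form a smooth irreducible variety $\Ux_n$, and
\begin{equation}\label{EqDimU}
\dim\Ux_n=k(n^2-1)+s_n,\qquad\text{where } s_n=\tfrac12n(n+1)-1.
\end{equation}
The half-turn preserves left and right, so for every symmetric labeling
\begin{equation}\label{EqEdge}
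M_{\tau e}=\big(g_{r(e)}^{-1}\,M_e\,g_{r(e)}\big)^T.
\end{equation}

\begin{lemma}\label{LemmaPairs}
For a symmetric labeling, $E_{\tau c}$ is conjugate to $(E_c^{\pm1})^T$ by a word in the region matrices.
\end{lemma}

\begin{proof}
Let $\sw,\se,\nw,\nE$ be the regions at $c$. The overpass at $\tau c$ is the image of the underpass at $c$. It separates $\tau\sw$ from $\tau\nw$, and $\tau\se$ from $\tau\nE$. So, up to inversion and cyclic permutation of the factors, $E_{\tau c}$ is
\[
g_{\tau\sw}\,g_{\tau\nw}^{-1}\,g_{\tau\nE}\,g_{\tau\se}^{-1}
=\big(g_{\se}^{-1}g_{\nE}\,g_{\nw}^{-1}g_{\sw}\big)^T
=\big(g_{\sw}^{-1}E_c^{-1}g_{\sw}\big)^T.\qedhere
\]
\end{proof}

Thus only half of the crossing equations are needed. Define
\[
F=(E_{c_1},\dots,E_{c_k}):\Ux_n\to\SL_n(\C)^k,\qquad \Sx_n=F^{-1}(I,\dots,I).
\]
By Lemma \ref{LemmaPairs} and (\ref{EqTau}), setting $\rho(x_R)=g_R$ identifies the points of $\Sx_n$ with the representations $\rho:G\to\SL_n(\C)$ such that
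\begin{equation}\label{EqSymRep}
\rho(\tau_*\gamma)=\rho(\gamma)^{-T}\qquad\text{for all }\gamma\in G.
\end{equation}
The group $\SO_n(\C)$ acts by conjugation on $\Ux_n$, preserving $\Sx_n$.

\begin{lemma}\label{LemmaFibers}
If $\rho$ and $h\rho h^{-1}$ are irreducible points of $\Sx_n$, where $h\in\SL_n(\C)$, then $h^Th$ is scalar. Consequently, on the irreducible points of $\Sx_n$, the map to $X_n(K)$ has fibers of dimension at most $\frac12n(n-1)$.
\end{lemma}

\begin{proof}
Applying (\ref{EqSymRep}) to both representations gives $h\rho(\gamma)^{-T}h^{-1}=h^{-T}\rho(\gamma)^{-T}h^T$ for all $\gamma$. By Schur's lemma, $h^Th$ is scalar. It has determinant one, so $h$ lies in a finite union of cosets of $\SO_n(\C)$.
\end{proof}

\subsection{Abelian labelings}
Let $n=2$. For every symmetric matrix $S\in\SL_2(\C)$, the labeling $g_R=S^{w(R)}$ lies in $\Sx_2$. These labelings form a closed subvariety $\Ax$. It is isomorphic, by $g\mapsto g_{R_1}$, to the smooth irreducible quadric surface of symmetric matrices of determinant one. By (\ref{EqDimU}), its codimension in $\Ux_2$ is $3k$. We write $\rho_m$ for the point of $\Ax$ given by $S=\mathrm{diag}(m,m^{-1})$.

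\begin{lemma}\label{LemmaLinear}
Let $t=m^2$. In suitable bases, the differential of $F$ at $\rho_m$ is block diagonal with two blocks. The first is a $k\times(k+1)$ matrix of rank $k$ that does not depend on $m$. The second is the $2k\times(2k+1)$ Alexander matrix of Dehn's presentation at $t$, with its rows multiplied by factors $\pm t^j$. In particular, $dF$ is surjective at $\rho_m$ if and only if $\Delta_K(m^2)\neq0$.
\end{lemma}

\begin{proof}
Write a first-order deformation as
\[
g_R=(I+\varepsilon z_R)\,\rho_m(x_R),\qquad z_R=\mat{u_R}{p_R}{q_R}{-u_R},\qquad z_{R_0}=0.
\]
The condition $g_{\tau R}=g_R^T$ says that $u_{\tau R}=u_R$ and $p_{\tau R}=t^{w(R)}q_R$. So the tangent space of $\Ux_2$ has two sets of coordinates. There are $k+1$ numbers $u_R$, one for each pair of regions and one for $R_\infty$. There are also $2k+1$ numbers $p_R$, one for each region other than $R_0$.

The matrices $\rho_m(x_R)$ are diagonal. Hence the diagonal entries of the first-order term of $E_c$ involve only the $u_R$, and its $(1,2)$ entry involves only the $p_R$.

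The diagonal entries give the equations $u_{\sw}-u_{\se}=u_{\nw}-u_{\nE}$ at $c_1,\dots,c_k$. They imply the same equations at the other crossings, so their solutions are the homomorphisms $G\to\C$. These are the multiples of $w$, and the first block has rank $k$.

The $(1,2)$ entry at a crossing $c$ is $\sum_R a_{c,R}(t)p_R$, where $a_{c,R}$ is the abelianized Fox derivative of the relator of $c$ with respect to $x_R$. By Lemma \ref{LemmaPairs}, the $(2,1)$ entry at $c_i$ is $\pm t^j$ times the $(1,2)$ entry at $\tau c_i$. So the off-diagonal entries at $c_1,\dots,c_k$ give all $2k$ rows of the Alexander matrix. By (\ref{EqMinor}), every maximal minor of that matrix is a multiple of $\Delta_K(t)$, and the minor that omits $R_1$ is $\doteq\Delta_K(t)$.
\end{proof}

\section{Counting Equations: Relations from the Traces of Edge Matrices}\label{Counting}

Counting the equations shows that every component of $\Sx_n$ has dimension at least $s_n$. In this section we improve this by $n-1$ at irreducible points. The reason is that the eigenvalues of the edge matrices return to their initial values when we travel once around the knot.

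At a crossing $c$, again with the overpass pointing north, let $M_c$ be the matrix of the south edge and $N_c$ the matrix of the west edge. Put $\epsilon_c=1$ if the underpass points east, and $\epsilon_c=-1$ if it points west. For $j\geq1$, a labeling $g\in\Ux_n$, and an arbitrary matrix $E\in\SL_n(\C)$, define
\[
\delta_{j,c}(g,E)=\tr\big((EM_c)^j\big)-\tr\big(M_c^j\big)+\epsilon_c\Big(\tr\big((E^{-\epsilon_c}N_c)^j\big)-\tr\big(N_c^j\big)\Big).
\]

\begin{lemma}\label{LemmaTrace}
For every symmetric labeling $g$, whether or not it satisfies the crossing equations, and for every $j\geq1$,
\[
\sum_{i=1}^k\delta_{j,c_i}\big(g,E_{c_i}(g)\big)=0.
\]
\end{lemma}

\begin{proof}
Let $d(c)$ be the sum of $\tr(M_e^j)$ over the two edges leaving $c$, minus the same sum over the two edges entering $c$. Every edge leaves one crossing and enters one, so the sum of $d(c)$ over all $2k$ crossings is zero. By (\ref{EqEdge}) we have $d(\tau c)=d(c)$. Hence $\sum_{i}d(c_i)=0$, and it remains to check that $d(c)=\delta_{j,c}(g,E_c)$.

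The south edge enters $c$, and has matrix $M_c=g_{\sw}g_{\se}^{-1}$. The north edge leaves $c$, and has matrix $g_{\nw}g_{\nE}^{-1}=E_cM_c$. This gives the first two terms of $\delta_{j,c}$. For the other two, note that
\[
g_{\nE}^{-1}g_{\se}=g_{\nw}^{-1}E_c\,g_{\sw}.
\]
If the underpass points east, the west edge enters $c$ and $N_c=g_{\nw}g_{\sw}^{-1}$. The east edge has matrix $g_{\nE}g_{\se}^{-1}$, which is conjugate to $E_c^{-1}N_c$. If the underpass points west, the west edge leaves $c$ and $N_c=g_{\sw}g_{\nw}^{-1}$. The east edge then has matrix $g_{\se}g_{\nE}^{-1}$, which is conjugate to $E_cN_c$. In both cases we obtain the last two terms.
\end{proof}

\begin{prop}\label{PropDimension}
Let $\rho\in\Sx_n$ be irreducible, and suppose that the minimal polynomial of $\rho(\mu)$ has degree $n$. Then every irreducible component $\Zx$ of $\Sx_n$ through $\rho$ has dimension at least $s_n+n-1$. The closure of the image of $\Zx$ in $X_n(K)$ has dimension at least $2(n-1)$.
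\end{prop}

For $n=2$, the hypothesis on $\rho(\mu)$ follows from irreducibility.

\begin{proof}
For $g\in\Ux_n$ and $\xi=(\xi_1,\dots,\xi_k)\in\mathfrak{sl}_n(\C)^k$, define
\[
\Theta_j(g,\xi)=\sum_{i=1}^k\delta_{j,c_i}(g,\exp\xi_i),\qquad 1\leq j\leq n-1.
\]
Then $\Theta_j(g,0)=0$ for all $g$. For $g$ near $\rho$, put $\xi_i(g)=\log E_{c_i}(g)$. Lemma \ref{LemmaTrace} says that $\Theta_j(g,\xi(g))=0$. The differential of $\Theta_j$ in the variable $\xi$, at the point $(\rho,0)$, is the linear function
\[
L_j(\xi)=j\sum_{i=1}^k\tr\Big(\xi_i\big(M_{c_i}^j-N_{c_i}^j\big)\Big).
\]

\textit{Claim.} The functions $L_1,\dots,L_{n-1}$ are linearly independent.

Suppose that $\sum\alpha_jL_j=0$, and let $\varphi(X)=\sum j\alpha_jX^j$. Fix $c=c_i$. The matrix $\varphi(M_c)-\varphi(N_c)$ is orthogonal to $\mathfrak{sl}_n(\C)$ under the trace form, so it is scalar. Its trace is zero, since $M_c$ and $N_c$ are conjugate. Thus $\varphi(M_c)=\varphi(N_c)$. Call this matrix $\Phi$, and note that it commutes with $M_c$ and $N_c$.

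Since $E_c=I$, the four edge matrices at $c$ are $M_c$, $M_c$, $N_c$ and $M_c^{-1}N_cM_c$. So $\varphi$ takes the value $\Phi$ on all four. The four region matrices at $c$ differ by left multiplication by words in these edge matrices. Hence $g_R^{-1}\Phi g_R$ is the same for the four regions. By (\ref{EqEdge}), $\varphi$ also takes a single value on the four edge matrices at $\tau c$.

The diagram is connected, so $\varphi(M_e)$ is the same for all edges $e$. This matrix commutes with every $M_e$, and the $M_e$ generate $\rho(G)$. By Schur's lemma, $\varphi(\rho(\mu))$ is scalar. But $\varphi$ has degree less than $n$ and no constant term, so $\varphi=0$. This proves the claim.

By the claim, we can split linear coordinates as $\xi=(\xi',\xi'')$, with $\xi''\in\C^{n-1}$, so that $\partial\Theta/\partial\xi''$ is invertible at $(\rho,0)$. By the implicit function theorem, for $g$ near $\rho$ the only small solution of $\Theta(g,0,\xi'')=0$ is $\xi''=0$. Therefore $\xi'(g)=0$ implies $\xi''(g)=0$. Near $\rho$, the set $\Sx_n$ is thus defined by $k(n^2-1)-(n-1)$ holomorphic equations, and (\ref{EqDimU}) gives $\dim\Zx\geq s_n+n-1$.

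Irreducible representations form a nonempty Zariski open subset of $\Zx$. By Lemma \ref{LemmaFibers}, the image of $\Zx$ has dimension at least
\[
s_n+n-1-\tfrac12n(n-1)=2(n-1).\qedhere
\]
\end{proof}

\section{Existence: Roots of the Alexander Polynomial Give Irreducible Labelings}\label{Existence}

We now produce points to which Proposition \ref{PropDimension} applies. In this section $n=2$, and
\[
J=\mat{0}{1}{-1}{0},\qquad\text{so that}\qquad g^{-T}=JgJ^{-1}\ \text{ for all }g\in\SL_2(\C).
\]
This is a crossing matrix in the sense of \cite{PT}. It exchanges the two fixed points of $\rho_m(\mu)$, and for that reason the non-abelian reducible representations of Burde and de Rham do not appear among the nearby symmetric labelings.

\begin{lemma}\label{LemmaIrreducible}
If $m\neq\pm1$, then every point of $\Sx_2-\Ax$ that is close enough to $\rho_m$ is irreducible.
\end{lemma}

\begin{proof}
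Suppose that $\rho\in\Sx_2$ preserves a line $\Lambda\subset\C^2$. By (\ref{EqSymRep}) we have $\rho(G)=J\rho(G)J^{-1}$, so $\rho$ also preserves $J\Lambda$. The only lines fixed by $J$ are spanned by $(1,i)$ and $(1,-i)$. Neither is an eigenline of $\rho_m(\mu)$, or of any matrix near it. So if $\rho$ is close to $\rho_m$, then $J\Lambda\neq\Lambda$, and $\rho$ is diagonalizable. Hence $\rho(\gamma)=S^{w(\gamma)}$ for some $S$. Taking $\gamma=\mu$ in (\ref{EqSymRep}) gives $S^{-1}=S^{-T}$, and so $\rho\in\Ax$.
\end{proof}

\begin{prop}\label{PropBranch}
Suppose that $\Delta_K(m^2)=0$. Then $\rho_m$ lies on an irreducible component $\Zx$ of $\Sx_2$ of dimension at least three, and $\Zx$ contains irreducible representations arbitrarily close to $\rho_m$. Every $\rho\in\Zx$ satisfies $\rho(\lambda)=I$.
\end{prop}

\begin{proof}
Apply Lemma \ref{LemmaCI} to $F:\Ux_2\to\SL_2(\C)^k$ and to $\Ax$, which has codimension $3k$. By Lemma \ref{LemmaLinear}, $dF$ is surjective at some points of $\Ax$, but not at $\rho_m$. Hence $\rho_m$ lies on a component $\Zx$ that is not contained in $\Ax$.

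The set $\Zx-\Ax$ is nonempty and Zariski open in $\Zx$, so it is dense in the usual topology. We have $m\neq\pm1$ because $\Delta_K(1)\neq0$. By Lemma \ref{LemmaIrreducible}, the points of $\Zx-\Ax$ near $\rho_m$ are irreducible. Proposition \ref{PropDimension} now gives $\dim\Zx\geq s_2+1=3$.

The involution $\tau$ preserves the orientation of $K$ and reverses that of $S^3$. So there is $\gamma\in G$ with $\tau_*(\mu)=\gamma\mu^{-1}\gamma^{-1}$ and $\tau_*(\lambda)=\gamma\lambda\gamma^{-1}$. For $\rho\in\Zx$, it follows from (\ref{EqSymRep}) that the matrix $B=\rho(\gamma)^{-1}J$ conjugates $\rho(\mu)$ to its inverse, and commutes with $\rho(\lambda)$. Suppose that $\tr\rho(\mu)\neq\pm2$, and choose a basis in which $\rho(\mu)$ is diagonal. Then $\rho(\lambda)$ is diagonal and $B$ is antidiagonal, so $\rho(\lambda)=\pm I$. This holds on a dense subset of $\Zx$, and hence on all of it. Finally, $\Zx$ is connected and $\rho_m(\lambda)=I$.
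\end{proof}

We can now state the main result.

\begin{thm}\label{ThmMain}
Let $K$ be a strongly positive amphichiral knot, and let $\Delta_K(m^2)=0$. Then the abelian character with meridian trace $m+m^{-1}$ lies on an irreducible subvariety $Y\subset X(K)$ of dimension at least two, whose generic point is an irreducible character. All characters in $Y$ come from representations of the fundamental group of the $0$-surgery on $K$.

In particular, every strongly positive amphichiral knot with $\Delta_K\neq1$ is $\Xx$-large.
\end{thm}

\begin{proof}
Let $Y$ be the closure of the image of the component $\Zx$ from Proposition \ref{PropBranch}. Proposition \ref{PropDimension} gives $\dim Y\geq2$. The characters of the $0$-surgery form a closed subset of $X(K)$, and this subset contains the image of $\Zx$ because $\rho(\lambda)=I$ on $\Zx$. Any component of $X(K)$ that contains $Y$ has dimension at least two.
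\end{proof}

\begin{cor}\label{CorLarge}
Let $K$ be a knot with $\Delta_K\neq1$.
\begin{enumerate}
\item If $K$ is strongly positive amphichiral, then its complement contains a closed essential surface.
\item If $K$ is the closure of a braid $bb^*$ as in Lemma \ref{LemmaBraid}, then $K$ is $\Xx$-large.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorem \ref{ThmMain} with \cite[\S2.4]{CCGLS} for the first statement, and with Lemma \ref{LemmaBraid} for the second.
\end{proof}

\begin{remark}
The condition $\Delta_K\neq1$ holds for every nontrivial knot that is alternating or fibered. The unknot shows that some condition is needed. When $\Delta_K=1$, Proposition \ref{PropDimension} still shows that a single irreducible point of $\Sx_2$ makes $K$ an $\Xx$-large knot. We do not know whether every nontrivial strongly positive amphichiral knot has such a point.
\end{remark}

\section{Higher Rank}\label{HigherRank}

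For a hyperbolic knot, the component of $X_n(K)$ that comes from the holonomy has dimension $n-1$ \cite{MFP}. Symmetric labelings give components of at least twice this dimension.

\begin{thm}\label{ThmRank}
Let $K$ be strongly positive amphichiral, and let $n\geq2$. Suppose that $\Delta_K$ has a root $t$ such that $t^j\neq1$ for $1\leq j\leq n-1$. Then $X_n(K)$ has a component of dimension at least $2(n-1)$ that contains irreducible characters.
\end{thm}

\begin{proof}
Let $t=m^2$, and let $\Zx$ be as in Proposition \ref{PropBranch}. By Lemma \ref{LemmaFibers}, the irreducible points of $\Zx$ in any neighborhood of $\rho_m$ have uncountably many characters. Only countably many characters come from representations with finite image. Recall also that $t\neq-1$. So we can choose an irreducible $\rho\in\Zx$ with infinite image, such that the eigenvalues $\nu^{\pm1}$ of $\rho(\mu)$ satisfy $\nu^2\neq-1$ and $\nu^{2j}\neq1$ for $1\leq j\leq n-1$.

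An infinite irreducible subgroup of $\SL_2(\C)$ is either Zariski dense, or contained in the normalizer of a maximal torus. In the second case the meridians, which are conjugate and generate $G$, would map outside the torus. They would then have trace zero, contrary to $\nu^2\neq-1$. So $\rho(G)$ is Zariski dense.

Let $\iota:\SL_2(\C)\to\SL_n(\C)$ be the action on the symmetric tensors in $(\C^2)^{\otimes(n-1)}$, written in a real orthonormal basis. Then $\iota(g^T)=\iota(g)^T$, so $\iota\circ\rho\in\Sx_n$. This representation is irreducible, since $\iota$ is irreducible and $\rho(G)$ is Zariski dense. The eigenvalues $\nu^{n-1},\nu^{n-3},\dots,\nu^{1-n}$ of $\iota\rho(\mu)$ are distinct. Now apply Proposition \ref{PropDimension}.
\end{proof}

\section{Double Roots: Local Structure and $\SU(2)$ Characters}\label{DoubleRoots}

At a root of multiplicity two we can describe all the nearby symmetric labelings. The description shows that the count in Proposition \ref{PropDimension} is sharp for $n=2$.

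\begin{prop}\label{PropDouble}
Suppose that $t_0=m^2$ is a root of $\Delta_K$ of multiplicity exactly two. Then, near $\rho_m$, the set $\Sx_2$ is the union of $\Ax$ and one complex manifold of dimension three.
\end{prop}

\begin{proof}
Let $\Ux'\subset\Ux_2$ be the hypersurface on which the $(1,2)$ entry of $g_{R_1}$ vanishes, and let $\Sx'=\Sx_2\cap\Ux'$. The Lie algebra of $\SO_2(\C)$ is spanned by $J$, and the $(1,2)$ entry of $J\rho_m(\mu)-\rho_m(\mu)J$ is $m^{-1}-m\neq0$. So $\Ux'$ is smooth at $\rho_m$ and transverse to its orbit. Near $\rho_m$, the set $\Sx_2$ is therefore the product of $\Sx'$ and a disk in $\SO_2(\C)$. By Proposition \ref{PropBranch}, $\Sx'$ has dimension at least two at $\rho_m$.

The intersection $\Ax\cap\Ux'$ is the curve of diagonal labelings. Choose local coordinates $(y,t)\in\C^{3k}\times\C$ on $\Ux'$ in which this curve is $\{y=0\}$, parametrized by the square $t$ of the meridian eigenvalue. The crossing equations take the form
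\[
A(t)y+O(|y|^2)=0,
\]
where $A(t)$ is a $3k\times3k$ matrix. We compare it with the two blocks in Lemma \ref{LemmaLinear}. Passing to the directions normal to the curve makes the first block invertible. Restricting to $\Ux'$ deletes the column of $R_1$ from the second block. By (\ref{EqMinor}), $\det A(t)$ is $\Delta_K(t)$ times a nonvanishing function, so it has a zero of order two at $t_0$.

Let $h\in\{1,2\}$ be the corank of $A(t_0)$. Use the implicit function theorem to solve $3k-h$ of the equations. This identifies $\Sx'$ near $\rho_m$ with the zero set of a holomorphic map
\[
f(x,t)=(t-t_0)A_1(t)x+O(|x|^2)\in\C^h,\qquad (x,t)\in\C^h\times\C,
\]
where $(t-t_0)^h\det A_1(t)$ has a zero of order two at $t_0$. If $h=1$, then $f$ is a nonzero function of two variables, and $\Sx'$ has dimension one. This is impossible. So $h=2$, and $A_1(t_0)$ is invertible.

Write $f=(f_1,f_2)$. The zero set of $f$ in $\C^3$ contains a germ of a surface, so $f_1$ and $f_2$ have a common factor $\psi$ vanishing at $(0,t_0)$. Their terms of lowest degree are
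\[
Q_i=(t-t_0)\,l_i(x)+b_i(x),\qquad i=1,2,
\]
where $l_1,l_2$ are independent linear forms and $b_1,b_2$ are quadratic forms. The lowest term of $\psi$ divides $Q_1$ and $Q_2$, which are not proportional. It is therefore linear, say $\alpha(t-t_0)+\beta(x)$. If $\alpha=0$, then $\beta$ divides both $l_1$ and $l_2$, which is impossible. So $\{\psi=0\}$ is a smooth surface transverse to the curve $\{x=0\}$.

The linear term of $f_i/\psi$ is $l_i/\alpha$. Hence $\{f_1/\psi=f_2/\psi=0\}$ is a smooth curve. It contains $\{x=0\}$, so it equals $\{x=0\}$. Thus $\Sx'$ is the union of this curve and the surface $\{\psi=0\}$. Taking the product with the disk finishes the proof.
\end{proof}

\begin{cor}\label{CorSU}
Let $K$ be strongly positive amphichiral, and suppose that $\Delta_K$ has a root of multiplicity exactly two on the unit circle. Then the set of irreducible $\SU(2)$ characters of $G$ has real dimension at least two.
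\end{cor}

\begin{proof}
Let $m^2$ be the root. Applying $g\mapsto\bar g^{-T}$ to every region matrix defines an antiholomorphic involution of $\Ux_2$. It preserves $\Sx_2$ and $\Ax$, and it fixes $\rho_m$. So it preserves the germ of the three-dimensional complex manifold in Proposition \ref{PropDouble}. Its fixed points there are $\SU(2)$ representations, and they form a totally real submanifold of real dimension three.

Such a submanifold lies in no proper analytic subset of the complex manifold. It therefore has points outside $\Ax$ arbitrarily close to $\rho_m$. By Lemma \ref{LemmaIrreducible}, we obtain a real three-dimensional family of irreducible $\SU(2)$ representations in $\Sx_2$. Two of them with the same character are conjugate by some $h\in\SU(2)$, and $h^Th=\pm I$ by Lemma \ref{LemmaFibers}. Such matrices $h$ form a set of real dimension one. So the characters form a set of real dimension at least two.
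\end{proof}

\section{Turk's Head Knots}\label{TurksHead}

Let $p,q\geq3$ be odd and coprime. In the braid group on $p$ strands, put
\[
P=\sigma_1\sigma_3\cdots\sigma_{p-2},\qquad Q=\sigma_2\sigma_4\cdots\sigma_{p-1}.
\]
Cyclic permutations and commutations take $\sigma_1\sigma_2^{-1}\cdots\sigma_{p-2}\sigma_{p-1}^{-1}$ to $PQ^{-1}$. So $\Th(p,q)$ is the closure of $(PQ^{-1})^q$.

\subsection{The symmetry}
We recall the observation of \cite{CPY}. The reflection of the disk that reverses the order of the punctures takes $\sigma_i$ to $\sigma_{p-i}^{-1}$. Since $p$ is odd, it exchanges $P$ and $Q^{-1}$. Since $q$ is odd, we have
\[
(PQ^{-1})^q=bb^*,\qquad\text{where } b=(PQ^{-1})^{(q-1)/2}P.
\]
By Lemma \ref{LemmaBraid}, $\Th(p,q)$ is strongly positive amphichiral.

\subsection{The Alexander polynomial}
The Alexander polynomials of Turk's head knots have been studied by several authors; see the survey \cite{DS}. We need to locate their roots, so we include a short computation.

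\begin{lemma}\label{LemmaAlexander}
Let $\eta_{j,l}=2+2\cos(2\pi j/p)-2\cos(2\pi l/q)$. Then
\[
\Delta_{\Th(p,q)}(t)\doteq\prod_{j=1}^{(p-1)/2}\ \prod_{l=1}^{(q-1)/2}\big(t+t^{-1}-\eta_{j,l}\big)^2.
\]
\end{lemma}

\begin{proof}
We use the same letter for a braid and for its reduced Burau matrix, which has size $p-1$. The matrix of $\sigma_i$ agrees with the identity except in row $i$. There it has the entries $t,-t,1$ in columns $i-1,i,i+1$, omitting columns that do not exist. If a braid $\beta$ on $p$ strands closes to a knot $K$, then by \cite[Theorem 3.11]{Birman}
\begin{equation}\label{EqBurau}
\det(I-\beta)\doteq(1+t+\dots+t^{p-1})\,\Delta_K(t).
\end{equation}

The matrix $zQ-P$ is tridiagonal. Its diagonal entries alternate between $a=z+t$ and $a'=-(zt+1)$, and the product of each pair of opposite off-diagonal entries is $\kappa=-zt$. The determinant of such a matrix of even size depends only on $aa'$ and $\kappa$. It can therefore be read from the eigenvalues of a tridiagonal Toeplitz matrix:
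\begin{align*}
\det(zQ-P)&=\prod_{j=1}^{(p-1)/2}\big(aa'-4\kappa\cos^2(\pi j/p)\big)\\
&=(-zt)^{(p-1)/2}\prod_{j=1}^{(p-1)/2}\big(z+z^{-1}+t+t^{-1}-2-2\cos(2\pi j/p)\big).
\end{align*}
Since $\det Q\doteq1$, the product of these expressions over all $z$ with $z^q=1$ is $\doteq\det\big(I-(PQ^{-1})^q\big)$. The factor with $z=1$ is $\doteq1+t+\dots+t^{p-1}$, and it cancels in (\ref{EqBurau}). The remaining values $z=e^{\pm2\pi il/q}$ give the stated product.
\end{proof}

For example, for $\Th(3,5)=10_{123}$ the lemma gives $(t^4-3t^3+3t^2-3t+1)^2$.

\subsection{The conjecture}

\begin{thm}\label{ThmTurk}
Let $p,q\geq3$ be odd and coprime, and let $K=\Th(p,q)$.
\begin{enumerate}
\item The knot $K$ is $\Xx$-large.
\item For every $n\geq2$, the variety $X_n(K)$ has a component of dimension at least $2(n-1)$ that contains irreducible characters.
\item The set of irreducible $\SU(2)$ characters of $K$ has real dimension at least two.
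\end{enumerate}
\end{thm}

\begin{proof}
The knot is strongly positive amphichiral, and $\Delta_K\neq1$ by Lemma \ref{LemmaAlexander}. So (1) follows from Theorem \ref{ThmMain}.

We have $\cos(2\pi/p)\geq-\frac12$ and $\cos(\pi/q)\geq\frac12$. At least one inequality is strict, since $p$ and $q$ are not both $3$. Thus
\[
\eta_{1,(q-1)/2}=2+2\cos(2\pi/p)+2\cos(\pi/q)>2.
\]
Hence $\Delta_K$ has a real root greater than $1$, and (2) follows from Theorem \ref{ThmRank}.

The number $\eta_{j,l}$ strictly decreases with $j$ and strictly increases with $l$. Its smallest value is therefore attained only once, and equals
\[
\eta_{(p-1)/2,\,1}=2-2\cos(\pi/p)-2\cos(2\pi/q).
\]
This is greater than $-2$. It is less than $2$ by the previous estimate, with $p$ and $q$ exchanged. So $\Delta_K$ has a root of multiplicity exactly two on the unit circle, and (3) follows from Corollary \ref{CorSU}.
\end{proof}

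\begin{remark}
The parity assumption cannot be dropped. The knots $\Th(3,2)=4_1$ and $\Th(3,4)=8_{18}$ are amphichiral and have nontrivial Alexander polynomials, but they are not $\Xx$-large \cite{CPY}.
\end{remark}

\end{document}
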